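\documentclass[a4paper, 11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[a4paper,hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\cL}{\mathscr{L}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tL}{\mathsf{L}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\tI}{\mathsf{I}}
\newcommand{\tO}{\mathsf{O}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[The Presnova--Smirnov formula]{A short proof of the Presnova--Smirnov formula for Lascoux polynomials}
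\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Presnova and Smirnov subdivided the Gelfand--Zetlin polytope into cells and expressed every Lascoux polynomial as a sum over the cells lying in a union of dual Kogan faces. We prove their formula for all permutations at once by induction on the number of variables. The induction step matches one pass of bubble sort with a branching identity that follows from the braid relation.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of a theorem of E.\,Presnova and E.\,Smirnov~\cite{PS24} on Lascoux polynomials. The Lascoux polynomial $\cL_{w,\lambda}\in\ZZ[\beta][x_1,\dots,x_n]$ depends on a permutation $w\in S_n$ and a partition $\lambda$, and is obtained from $x^\lambda$ by a sequence of divided difference operators~\cite{Las04}. At $\beta=0$ it is a key polynomial, and for the longest permutation $w_0$ it is the Grassmannian Grothendieck polynomial $G^{(\beta)}_\lambda$. A.\,Buch~\cite{Buc02} described the latter by set-valued tableaux. For arbitrary $w$, combinatorial rules were found by V.\,Buciumas, T.\,Scrimshaw, and K.\,Weber~\cite{BSW20} and by T.\,Yu~\cite{Yu23}.

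The rule we are concerned with is polyhedral. In their work on toric degenerations of Schubert varieties, M.\,Kogan and E.\,Miller~\cite{KM05} attached to each permutation a union of faces of the Gelfand--Zetlin polytope $GZ(\lambda)$. V.\,Kiritchenko, E.\,Smirnov, and V.\,Timorin~\cite{KST12} showed that the key polynomial is a sum over the integer points of such a union $\Gamma_{w,\lambda}$; N.\,Fujita~\cite{Fuj22} related these faces to Demazure crystals. Presnova and Smirnov cut $GZ(\lambda)$ into cells $C_P$, gave a monomial $x^P$ to each of the so-called efficient cells, and proved that
\[
\cL_{w,\lambda}=\sum_{\substack{C_P\subset\Gamma_{w,\lambda}\\ P\text{ efficient}}}x^P.
\]

Their proof has two stages. For $w=w_0$, they follow individual monomials through the operators and show that those violating the interlacing inequalities cancel. For other $w$ the cancellation is only partial, and the surviving monomials are distributed among the faces by means of canonical words, moves of edges in face diagrams, and wiring diagrams. Recently Smirnov~\cite{Smi26} found a bijection that derives the case $w=w_0$ from Buch's rule. We know of no second proof for general $w$.

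Our argument needs no cancellation and no moves between diagrams, and it does not treat $w_0$ separately. We read the equations that hold on a cell as a sorting network. The cell lies in $\Gamma_{w,\lambda}$ exactly when this network sorts $w$, and the first row of the network is a partial pass of bubble sort. The same pass appears when the last variable is split off from $\cL_{w,\lambda}$ (Lemma~\ref{lem:branch}). Hence the two sides of the formula obey the same recursion in $n$. The only nontrivial fact about Lascoux polynomials that we use is the braid relation, which is already needed to define them.

Several ingredients have earlier sources. Lemma~\ref{lem:branch} puts in closed form an observation of \cite[Example~5.2.5 and Lemma~6.3.1]{PS24}: the non-interlacing monomials come in groups of the form $\pi_i(m)-m$. Marked patterns are due to C.\,Monical, O.\,Pechenik, and T.\,Scrimshaw~\cite{MPS21}, and their bijection with efficient patterns (Lemma~\ref{lem:marked}) is due to Smirnov~\cite{Smi26}. Lemma~\ref{lem:sort} is a form of a standard property of the Demazure product, cf.~\cite[\S3]{KM04}. We prove all three lemmas here.

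We also prove the required facts about the cells. They partition the polytope and each of its faces into open balls. However, they need not form a CW-complex: Remark~\ref{rem:frontier} gives a counterexample to the closure property stated in \cite[Lemma~5.1.4]{PS24}. This does not affect the formula.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:example} illustrates the induction step for $n=3$. Section~\ref{sec:main} defines the cells and states the theorems. The theorem on cells is proved in Section~\ref{sec:cells}, and the formula in Section~\ref{sec:formula}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ is a partition, possibly with equal parts, and $|\lambda|$ is the sum of its parts. We write $w\in S_n$ as the word $w(1)\dots w(n)$. Thus $ws_p$ is obtained from $w$ by exchanging the letters in places $p$ and $p+1$.

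\subsection{Lascoux polynomials}
For two variables $p,q$ and a polynomial $f$, put
\[
\pi_{p,q}f=\frac{p(1+\beta q)\,f-q(1+\beta p)\,f|_{p\leftrightarrow q}}{p-q}.
\]
The result is symmetric in $p$ and $q$. The operator $\pi_{p,q}$ fixes the polynomials symmetric in $p$ and $q$ and commutes with multiplication by them. In particular, it is idempotent.

The \emph{Demazure--Lascoux operators} are $\pi_i=\pi_{x_i,x_{i+1}}$. They satisfy the braid relations
\[
\pi_i\pi_{i+1}\pi_i=\pi_{i+1}\pi_i\pi_{i+1},\qquad \pi_i\pi_j=\pi_j\pi_i\quad(|i-j|>1);
\]
see, for example, \cite[\S2.2]{BSW20}. So $\pi_w=\pi_{i_1}\cdots\pi_{i_m}$ is the same for all reduced expressions $w=s_{i_1}\cdots s_{i_m}$.

\begin{definition}
The \emph{Lascoux polynomial} is $\cL_{w,\lambda}=\pi_w(x^\lambda)$, and $G^{(\beta)}_\lambda=\cL_{w_0,\lambda}$.
\end{definition}

For instance, $\cL_{s_2s_1,\lambda}=\pi_2\pi_1(x^\lambda)$, as in \cite[\S3.1]{PS24}.

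Let $w*s_p$ be the permutation obtained from $w$ by putting the letters in places $p$ and $p+1$ in decreasing order. This is the longer of $w$ and $ws_p$, so idempotence gives
\begin{equation}\label{eq:hecke}
\pi_w\pi_p=\pi_{w*s_p}.
\end{equation}

\subsection{Gelfand--Zetlin polytopes and patterns}
A \emph{position} is a pair $(i,j)$ of positive integers with $i+j\le n$. We draw it as the $j$-th place from the left in row $i$ of a triangular array. On top of the array we put row $0$, with the constant entries $y_{0j}=\lambda_{n+1-j}$. The \emph{Gelfand--Zetlin polytope} $GZ(\lambda)\subset\RR^{n(n-1)/2}$ is given by the inequalities
\begin{equation}\label{eq:gz}
y_{i-1,j}\le y_{ij}\le y_{i-1,j+1},
\end{equation}
one pair for each position. Its integer points $(a_{ij})$ are the \emph{Gelfand--Zetlin patterns}.

When a single entry $a=a_{ij}$ is under discussion, we denote its \emph{upper neighbors} by $l=a_{i-1,j}$ and $r=a_{i-1,j+1}$. The coordinates of a point $y$ in these three places are denoted by $y_a$, $y_l$, $y_r$.

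\subsection{Dual Kogan faces}
A \emph{diagram} is a set $D$ of positions. Its \emph{dual Kogan face} is
\[
F_D=\{y\in GZ(\lambda)\mid y_{ij}=y_{i-1,j+1}\text{ for all }(i,j)\in D\}.
\]
Label the position $(i,j)$ by $s_{n-j}$, so that row $i$ carries $s_{n-1},\dots,s_i$ from left to right. Read the labels of $D$ from the bottom row up, each row from right to left. If this word is reduced and has product $v$, we call $D$ \emph{reduced} and set $w(D)=w_0v$. Finally,
\[
\Gamma_{w,\lambda}=\bigcup_{D\text{ reduced},\ w(D)=w}F_D.
\]

\section{The three-dimensional case}\label{sec:example}

This section is only an illustration. Take $\lambda=(2,1,0)$ and $w=s_2s_1$. Then $\Gamma_{w,\lambda}$ consists of the square $y_{21}=y_{12}$ and the triangle $y_{11}=1$. They share an edge and have $13$ faces in total. On the algebraic side, one checks that
\[
\pi_2\pi_1(x_1^2x_2)=(x_3+\beta x_2x_3)\,g+\pi_1(x_2\,g),\qquad\text{where } g=x_1^2+x_1x_3+\beta x_1^2x_3.
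\]
The three terms of $g$ stand for $y_{12}=2$, $y_{12}=1$, and $1<y_{12}<2$. The factors $x_3$, $\beta x_2x_3$, and $x_2$ stand for $y_{11}=0$, $0<y_{11}<1$, and $y_{11}=1$.

In the first summand the coordinate $y_{21}$ stays equal to $y_{12}$, and we get the six faces of the square that are not in the triangle. In the second one, the operator $\pi_1$ lets $y_{21}$ run from $y_{11}$ to $y_{12}$, and we get the seven faces of the triangle. So the equality $y_{11}=\lambda_2$ in row $1$ hands one extra operator down to the next row. The same happens for every $n$.

\section{Enhanced patterns, cells, and the formula}\label{sec:main}

\subsection{Enhanced patterns}
Consider a Gelfand--Zetlin pattern in which some entries are encircled and some are joined by edges to their upper neighbors. Call two adjacent entries of a row \emph{tied} if they are equal entries of row $0$, or if both are joined to their common upper neighbor. Tied entries will always be equal.

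\begin{definition}\label{def:enhanced}
Such a pattern is \emph{enhanced} if row $0$ is encircled and every other entry $a$ has one of the types below. The type must be $\tB$ if $l$ and $r$ are tied, and one of $\tL,\tR,\tI,\tO$ if they are not. (The last column is used in Construction~\ref{con:cells}.)
\[
\begin{array}{c|c|c|c||c}
\text{type}&\text{value}&\text{encircled}&\text{joined to}&\text{relation}\\ \hline
\tB& l=a=r&\text{yes}& l\text{ and }r& y_a=y_l=y_r\\
\tL& a=l&\text{yes}& l\text{ only}& y_a=y_l\\
\tR& a=r&\text{yes}& r\text{ only}& y_a=y_r\\
\tI& l<a<r&\text{yes}&\text{neither}& y_a=a\\
\tO& l<a\le r\ \text{ or }\ l=a=r&\text{no}&\text{neither}& a_-<y_a<a_+
\end{array}
\]
The \emph{rank} $\rk P$ of an enhanced pattern $P$ is the number of entries of type $\tO$. The pattern is \emph{efficient} if every entry with $l=r$ is joined to $r$. We write $\cP(\lambda)$ and $\cP^+(\lambda)$ for the sets of enhanced and of efficient patterns.
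\end{definition}

\begin{remark}
The table restates the eight conditions of \cite[Definition~4.1.1]{PS24}. Conditions (1) and (2) there say that row $0$ is encircled, and that an edge has equal ends, the lower one encircled. Conditions (3) and (4) say that $a$ is joined to both $l$ and $r$ exactly when they are tied. Conditions (5), (6), and (8), with their pictures, say that $a$ is encircled if $a=l<r$, and that an encircled entry equal to $l$ or $r$ has an edge going up. This leaves exactly our five types.

Condition (7) asks that $a$ be joined to both $l$ and $r$ whenever these are connected by a path of edges. It follows from the others. Indeed, take a point $y$ of the cell $C_P$ defined below. The path gives $y_l=y_r$, hence $y_l=y_a=y_r$, and both edges are present by Theorem~\ref{thm:cells}(b).
\end{remark}

Let $\sigma_i$ be the sum of the entries in row $i$ of $P$, and let $e_i$ be the number of entries without a circle in this row, with $\sigma_n=e_n=0$. The monomial of an efficient pattern is
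\begin{equation}\label{eq:monomial}
x^P=\prod_{i=1}^n\beta^{e_i}x_{n+1-i}^{\sigma_{i-1}-\sigma_i+e_i}.
\end{equation}

\subsection{Cells}

\begin{construction}[{\cite[Construction~4.2.1]{PS24}}]\label{con:cells}
For $P\in\cP(\lambda)$, let $\widehat C_P\subset\RR^{n(n-1)/2}$ be defined by the relations in the last column of the table, where
\[
a_-=\begin{cases}y_l&\text{if }a\le l+1,\\ a-1&\text{otherwise,}\end{cases}
\qquad
a_+=\begin{cases}y_r&\text{if }a=r,\\ a&\text{otherwise.}\end{cases}
\]
Let $A$ be the affine span of $\widehat C_P$. The \emph{cell} $C_P$ is the intersection of $\widehat C_P$ with the interior of $GZ(\lambda)\cap A$ in $A$.
\end{construction}

\subsection{Main results}
The following statements are those of \cite[\S4.3]{PS24}, with the meaning of ``cellular decomposition'' spelled out.

\begin{theorem}\label{thm:cells}
\textup{(a)} The cells $C_P$, $P\in\cP(\lambda)$, partition $GZ(\lambda)$. Each $C_P$ is convex and homeomorphic to an open ball of dimension $\rk P$. The zero-dimensional cells are the integer points.

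\textup{(b)} At any point of $C_P$, an inequality \eqref{eq:gz} is an equality if and only if $P$ has the corresponding edge. In particular, every face of $GZ(\lambda)$ is a union of cells.
\end{theorem}

Put $\cP^+(w,\lambda)=\{P\in\cP^+(\lambda)\mid C_P\subset\Gamma_{w,\lambda}\}$.

\begin{theorem}\label{thm:main}
For every partition $\lambda$ and every $w\in S_n$,
\[
\cL_{w,\lambda}=\sum_{P\in\cP^+(w,\lambda)}x^P.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
We have $G^{(\beta)}_\lambda=\sum_{P\in\cP^+(\lambda)}x^P$. If $v\le w$ in the Bruhat order, then no coefficient of $\cL_{w,\lambda}-\cL_{v,\lambda}$ is negative.
\end{corollary}

\section{Proof of the theorem on cells}\label{sec:cells}

\subsection{Proof of Theorem~\ref{thm:cells}}
Say that an entry $a$ of $P$ \emph{fits} a point $y$ if its relation holds at $y$ and, in addition, each of the inequalities $y_l\le y_a\le y_r$ that is not marked by an edge holds strictly. Let $C'_P\subset GZ(\lambda)$ be the set of points that all entries of $P$ fit. We prove the theorem for the sets $C'_P$, and check along the way that $C'_P=C_P$. We use the following observation.
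\begin{itemize}
\item[$(*)$] If all entries in the rows above $a$ fit $y$, then $y_l=y_r$ when $l$ and $r$ are tied, and $y_l<y_r$ when they are not.
\end{itemize}
If $l$ and $r$ are in row $0$, this is the definition. Otherwise the coordinate of their common upper neighbor lies between $y_l$ and $y_r$, and it equals both exactly when both edges are present.

\begin{lemma}\label{lem:unique}
Every $y\in GZ(\lambda)$ lies in exactly one set $C'_P$.
\end{lemma}

\begin{proof}
We build $P$ from the top down and show that exactly one choice of each entry fits $y$. If $l$ and $r$ are tied, the only choice is $\tB$, and it fits by $(*)$. Otherwise $y_l<y_r$. If $y_a=y_l$, then $\tL$ is the only choice that fits, and if $y_a=y_r$, then $\tR$ is.

Suppose that $y_l<y_a<y_r$, so that the type has to be $\tI$ or $\tO$. If $l=r$, there is one such choice, and it fits. If $l<r$, the integers strictly between $l$ and $r$ cut the real line into $r-l-1$ points and $r-l$ open intervals. These pieces correspond, in increasing order, to the choices of type $\tI$ and of type $\tO$, respectively. A choice fits exactly when $y_a$ lies in its piece.
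\end{proof}

\begin{lemma}\label{lem:nonempty}
Every set $C'_P$ is nonempty.
\end{lemma}

\begin{proof}
We choose the coordinates from the top down so that each entry $a$ fits and $a-1<y_a\le a$. For the types $\tB$, $\tL$, $\tR$ the value of $y_a$ is prescribed, and the entry fits by $(*)$. For type $\tI$ we take $y_a=a$; it fits because $y_l\le l<a\le r-1<y_r$. For type $\tO$ we take any $y_a$ with
\[
\max(y_l,a-1)<y_a<\min(y_r,a).
\]
This interval is nonempty. Indeed, $y_l<y_r$ by $(*)$, and $a-1\le r-1<y_r$. Also $y_l<a$, since either $y_l\le l<a$ or $y_l<y_r\le r=a$.
\end{proof}

Since $\widehat C_P$ is nonempty and its inequalities are strict, $A$ is the solution set of its equations. These equations express each encircled coordinate through the rows above it. (For type $\tB$, the equation $y_l=y_r$ already follows from those rows.) Hence $\dim A=\rk P$.

The inequalities \eqref{eq:gz} marked by edges are equalities on all of $A$. The others are simultaneously strict at some point of $A$, by Lemma~\ref{lem:nonempty}. So the interior of $GZ(\lambda)\cap A$ in $A$ is the set where all these others are strict. Therefore $C_P=C'_P$, which proves (b). This set is nonempty, bounded, convex, and open in $A$, so it is an open ball.

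Finally, a cell of rank $0$ is the integer point $(a_{ij})$. Conversely, for an integer point $y$ the procedure of Lemma~\ref{lem:unique} gives $a_{ij}=y_{ij}$ at each step and never chooses type $\tO$. This completes the proof of (a).\qed

\begin{remark}\label{rem:frontier}
The boundary of a cell need not be a union of cells, nor lie in cells of smaller dimension. Take $\lambda=(3,2,1,0)$ and the two patterns
\[
P=\begin{smallmatrix}0&&1&&2&&3\\ &0_\tL&&2_\tO&&3_\tR\\ &&0_\tL&&3_\tO\\ &&&2_\tI\end{smallmatrix}
\qquad\qquad
Q=\begin{smallmatrix}0&&1&&2&&3\\ &0_\tL&&2_\tO&&3_\tR\\ &&0_\tL&&3_\tO\\ &&&3_\tR\end{smallmatrix}
\]
of rank $2$. On both cells $y_{11}=y_{21}=0$, $y_{13}=3$, and $1<y_{12}<2$. The remaining conditions are $y_{31}=2<y_{22}<3$ for $C_P$, and $y_{12}<y_{22}=y_{31}<3$ for $C_Q$. The point with $y_{12}=3/2$ and $y_{22}=y_{31}=2$ lies in $\overline{C_P}\cap C_Q$, but $C_Q\not\subset\overline{C_P}$.

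What does hold is that the cells can be ordered so that every initial union is closed. Give the types $\tB,\tL,\tR$ height $0$, type $\tI$ height $1$, and type $\tO$ height $2$. Order the patterns lexicographically by their heights, read row by row from the top. Let $y\in\overline{C_P}\cap C_Q$ with $P\ne Q$, and consider the first entry where $P$ and $Q$ differ. There $l$ and $r$ are not tied, so $y_l<y_r$. The type in $P$ is not $\tL$ or $\tR$, since it would then be the same in $Q$. So either the type in $Q$ is $\tL$ or $\tR$, or, in the terms of Lemma~\ref{lem:unique}, the piece of $Q$ is an endpoint of the piece of $P$. In both cases $Q$ precedes $P$.
\end{remark}

\section{Proof of the formula}\label{sec:formula}

\subsection{Marked patterns and sorting}
For an enhanced pattern $P$, let $D(P)$ be the diagram of the entries joined to their right upper neighbor. A \emph{marked pattern} is a Gelfand--Zetlin pattern with circles but no edges, in which row $0$ and all entries with $a=l$ are encircled.

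\begin{lemma}\label{lem:marked}
Erasing the edges is a bijection from $\cP^+(\lambda)$ to the set of marked patterns with top row $\lambda$. For efficient $P$, the diagram $D(P)$ consists of the encircled entries with $a=r$.
\end{lemma}

\begin{proof}
Fill in an efficient pattern from the top down. If $l=r$, there is a single choice: $\tB$ if they are tied and $\tR$ if not. If $l<r$, they are not tied. Then each encircled value $l\le a\le r$ and each non-encircled value $l<a\le r$ occurs exactly once in the table. In both cases these are the choices for a marked pattern, and $a$ is joined to $r$ exactly when it is encircled and equal to $r$.
\end{proof}

Given a diagram $D$, let $s_{p_1},\dots,s_{p_m}$ be its labels, read now from the top row down, each row from left to right. Put $w*D=(\cdots(w*s_{p_1})*\cdots)*s_{p_m}$. We say that $D$ \emph{sorts} $w$ if $w*D=w_0$.

\begin{lemma}\label{lem:sort}
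A cell $C_P$ lies in $\Gamma_{w,\lambda}$ if and only if $D(P)$ sorts $w$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:cells}(b), a point of $C_P$ lies in $F_D$ if and only if $D\subset D(P)$. A diagram $D$ is reduced with $w(D)=w$ if and only if $ws_{p_1}\cdots s_{p_m}=w_0$ and $m=\ell(w_0)-\ell(w)$. This says that $D$ sorts $w$ and that every step makes an exchange. If $D(P)$ sorts $w$, we obtain such a $D\subset D(P)$ by dropping the idle steps.

For the converse, put $w[p,t]=\#\{i\le p\mid w(i)\ge t\}$, and write $v\le w$ if $v[p,t]\le w[p,t]$ for all $p,t$. This is the Bruhat order \cite[Theorem~2.1.5]{BB05}, and $w_0$ is its greatest element. Passing from $w$ to $w*s_p$ changes only the numbers $w[p,t]$, replacing them by
\[
\min\bigl(w[p-1,t]+1,\ w[p+1,t]\bigr)\ \ge\ w[p,t].
\]
So $w*s_p\ge w$, and the map $w\mapsto w*s_p$ preserves the order. Hence $D\subset D(P)$ implies $w*D\le w*D(P)$. In particular, if $D$ sorts $w$, so does $D(P)$.
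\end{proof}

\subsection{Removing the first row}
Let $n\ge2$. Fix $w\in S_n$, let $k$ be the place of the letter $n$ in $w$, and let $u\in S_{n-1}$ be obtained by deleting this letter. Then $w=us_{n-1}\cdots s_k$ and $\ell(w)=\ell(u)+n-k$, so
\begin{equation}\label{eq:coset}
\pi_w=\pi_u\,\pi_{n-1}\cdots\pi_k.
\end{equation}
Call a set $S\subset\{1,\dots,n-1\}$ \emph{admissible} if it contains $1,\dots,k-1$. If $j_1>\dots>j_d$ are the elements of $S$ greater than $k$, put
\[
u_S=(\cdots(u*s_{j_1-1})*\cdots)*s_{j_d-1},\qquad \pi_S=\pi_{j_1-1}\cdots\pi_{j_d-1}.
\]
By \eqref{eq:hecke}, $\pi_{u_S}=\pi_u\pi_S$.

\begin{lemma}\label{lem:pass}
Let row $1$ of a diagram $D$ carry the labels $s_j$, $j\in S$. Let $D'$ be the diagram for $S_{n-1}$ formed by the other rows. Then $D$ sorts $w$ if and only if $S$ is admissible and $D'$ sorts $u_S$.
\end{lemma}

\begin{proof}
Row $1$ applies the $s_j$, $j\in S$, in decreasing order of $j$. Those with $j>k$ act to the right of the letter $n$ and turn $u$ into $u_S$. The step $s_k$ is idle. The letter $n$ then reaches the first place if and only if all of $s_{k-1},\dots,s_1$ are present, and in that case the resulting word is $n$ followed by $u_S$. The other rows do not touch the first place, and they act on the last $n-1$ letters as $D'$ does.
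\end{proof}

Here is the algebraic counterpart of this lemma. Write $z=x_n$, and for $1\le j\le n-1$ put
\begin{equation}\label{eq:h}
h_j=(1+\beta x_j)\sum_{c=\lambda_{j+1}}^{\lambda_j-1}x_j^c\,z^{\lambda_j-c}
=z(1+\beta x_j)\,\frac{x_j^{\lambda_j}-x_j^{\lambda_{j+1}}z^{\lambda_j-\lambda_{j+1}}}{x_j-z}.
\end{equation}
For $S\subset\{1,\dots,n-1\}$, let $H_S=z^{\lambda_n}\prod_{j\in S}x_j^{\lambda_j}\prod_{j\notin S}h_j$.

\begin{lemma}\label{lem:branch}
We have $\displaystyle \pi_{n-1}\cdots\pi_k(x^\lambda)=\sum_{S\text{ admissible}}\pi_S(H_S)$.
\end{lemma}

\begin{proof}
For $k\le m\le n$, define
\[
f_m(x_1,\dots,x_m)=\pi_{m-1}\cdots\pi_k(x_1^{\lambda_1}\cdots x_m^{\lambda_m}),\qquad
g_m=z^{-\lambda_m}f_m(x_1,\dots,x_{m-1},z).
\]
Then $g_k=x_1^{\lambda_1}\cdots x_{k-1}^{\lambda_{k-1}}$, and the left-hand side of the lemma is $z^{\lambda_n}g_n$. We claim that
\begin{equation}\label{eq:rec}
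g_{m+1}=h_mg_m+\begin{cases}x_m^{\lambda_m}g_m&\text{if }m=k,\\ \pi_{m-1}(x_m^{\lambda_m}g_m)&\text{if }k<m<n.\end{cases}
\end{equation}
The lemma follows by expanding this recursion, with $S$ consisting of $1,\dots,k-1$ and of the steps $m$ at which the second summand is taken. Indeed, the factors $h_m$ and $x_m^{\lambda_m}$ involve only $x_m$ and $z$. So they commute with the operators $\pi_i$, $i\le m-2$, that come from earlier steps.

To prove \eqref{eq:rec}, write $t=x_m$, $a=\lambda_m$, $b=\lambda_{m+1}$, and let $f(t)$ denote $f_m$ as a function of its last variable. Since $f_{m+1}=\pi_m(x_{m+1}^bf_m)$, we get from \eqref{eq:h} that
\[
z^ag_{m+1}=\frac{t(1+\beta z)\,z^af(t)-z(1+\beta t)\,t^bz^{a-b}f(z)}{t-z}=h_mf(z)+E,
\qquad E=\pi_{t,z}\bigl(z^af(t)\bigr).
\]
Here $f(z)=z^ag_m$, so it remains to compute $E$. If $m=k$, then $f(t)=t^ag_k$, and $E=z^at^ag_k$ as required.

Let $m>k$. Write $p=x_{m-1}$, and display this variable too: $f(p,t)=\pi_{p,t}(t^af_{m-1})$. The polynomial $\varphi=t^az^af_{m-1}$ is symmetric in $t$ and $z$, so the braid relation gives
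\[
E=\pi_{t,z}\pi_{p,t}\,\varphi=\pi_{t,z}\pi_{p,t}\pi_{t,z}\,\varphi=\pi_{p,t}\pi_{t,z}\pi_{p,t}\,\varphi.
\]
Thus $E$ is symmetric in $t,z$ and in $p,t$, and hence in all three variables. So we may substitute $(z,p,t)$ for $(p,t,z)$ in $E=\pi_{t,z}(z^af(p,t))$. As $f$ is symmetric in its two displayed arguments, this gives
\[
E=\pi_{p,t}\bigl(t^af(z,p)\bigr)=\pi_{p,t}\bigl(t^af(p,z)\bigr)=z^a\,\pi_{m-1}(x_m^ag_m).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Lemmas~\ref{lem:marked} and~\ref{lem:sort}, the right-hand side of the formula is the sum $Z_{w,\lambda}$ of $x^P$ over the marked patterns $P$ such that $D(P)$ sorts $w$. We show that $Z_{w,\lambda}=\pi_w(x^\lambda)$ by induction on $n$. For $n=1$ both sides are $x_1^{\lambda_1}$.

Let $n\ge2$. A marked pattern $P$ amounts to its row $1$, with entries $\mu_j=a_{1,n-j}$ and their circles, together with an arbitrary marked pattern $P'$ with top row $\mu$. Denote this row $1$ by $\rho$. If it has $e$ entries without a circle, then \eqref{eq:monomial} gives
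\[
x^P=c_\rho\,x^{P'},\qquad c_\rho=\beta^ez^{|\lambda|-|\mu|+e}.
\]
By Lemma~\ref{lem:marked}, $D(P)'=D(P')$, and row $1$ of $D(P)$ carries the labels $s_j$ with $j$ in the set
\[
S(\rho)=\{j\mid \mu_j\text{ is encircled and equal to }\lambda_j\}.
\]

The entries of $\rho$ are chosen independently of each other. Each is either encircled with $\lambda_{j+1}\le\mu_j\le\lambda_j$, or not encircled with $\lambda_{j+1}<\mu_j\le\lambda_j$. Give it the weight $x_j^{\mu_j}z^{\lambda_j-\mu_j}$, multiplied by $\beta z$ if it has no circle. Then $c_\rho x^\mu$ is $z^{\lambda_n}$ times the product of the weights. The encircled value $\lambda_j$ has weight $x_j^{\lambda_j}$, and by \eqref{eq:h} the weights of all other choices of $\mu_j$ add up to $h_j$. Hence, for every $S$,
\[
\sum_{S(\rho)=S}c_\rho\,x^\mu=H_S.
\]
Now apply Lemma~\ref{lem:pass}, the induction hypothesis, Lemma~\ref{lem:branch}, and \eqref{eq:coset}. Since $c_\rho$ commutes with $\pi_1,\dots,\pi_{n-2}$, we obtain, with $S$ running over the admissible sets,
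\[
Z_{w,\lambda}=\sum_S\sum_{S(\rho)=S}c_\rho\,Z_{u_S,\mu}
=\sum_S\sum_{S(\rho)=S}c_\rho\,\pi_u\pi_S(x^\mu)
=\pi_u\sum_S\pi_S(H_S)=\pi_w(x^\lambda).
\]
This proves the theorem.\qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Every diagram sorts $w_0$, so $\cP^+(w_0,\lambda)=\cP^+(\lambda)$. If $v\le w$, then $v*D\le w*D$ for every $D$, by the proof of Lemma~\ref{lem:sort}. Hence $\cP^+(v,\lambda)\subset\cP^+(w,\lambda)$.
\end{proof}

\end{document}
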